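\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\SC}{\mathfrak{SC}}
\newcommand{\TC}{\mathfrak{TC}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

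\begin{document}
\title{On the geodesic spheres of naturally reductive and D'Atri spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30; Secondary 53C25, 53B20}

\begin{abstract}
The geodesic symmetries of a naturally reductive space preserve the mean
curvature of small geodesic spheres. We show that they need not preserve the
principal curvatures. Hence the classes $\SC$ and $\TC$ of Berndt and Vanhecke
are strictly smaller than their class $\CC$. The obstruction is a polynomial of
degree nine, computed from the skew-symmetric torsion of the canonical
connection. On a normal homogeneous full flag manifold it vanishes only for
products of $2$-spheres, and it is non-zero on a $7$-dimensional commutative
space. Finally, we construct a new family of D'Atri nilmanifolds and obtain
compact D'Atri spaces that are not $\CC$-spaces.
\end{abstract}
\maketitle
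\tableofcontents

\section{Introduction}\noindent
Our subject is the behaviour of small geodesic spheres under the geodesic
symmetry at their centre. A Riemannian manifold is locally symmetric precisely
if these symmetries preserve the shape operators of the spheres (see
\cite{LV}). D'Atri and Nickerson asked only that they preserve the volume, or
equivalently the mean curvature, and showed that all naturally reductive spaces
have this property (see \cite{DN}, \cite{DA}). Between the two conditions lies
a third one, introduced by Berndt and Vanhecke in 1993: the symmetries are to
preserve the principal curvatures (see \cite{BV2}). Such manifolds are called
$\SC$-spaces. Comparing two spheres of equal radius at a point of contact
instead, one arrives at the $\TC$-spaces. Both classes lie in the class of
$\CC$-spaces, whose Jacobi operators have constant eigenvalues along geodesics,
and this class contains the naturally reductive and the commutative spaces (see
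\cite{BV1}).

\smallskip\noindent
The problem is whether, conversely, every $\CC$-space, or at least every
naturally reductive or commutative space, is an $\SC$-space and a $\TC$-space;
we refer to \cite{BPV} and \cite[Chapter 2]{BTV} for this circle of questions.
The results known to us are all affirmative. They cover the dimensions two and
three \cite{BV2}, weakly symmetric spaces and generalized Heisenberg groups
\cite{BTV}, and homogeneous spaces of dimension four \cite{BPV}, \cite{AD}.
Kowalski, Pr\"ufer and Vanhecke refined the problem by calling a manifold
$k$-D'Atri if the $k$-th elementary symmetric function of the principal
curvatures is preserved (see \cite{KPV}). The conditions for $k=1$ and $k=2$
are equivalent \cite{Dr}. The non-symmetric Damek--Ricci spaces are D'Atri
spaces that violate the conditions for $k\geq 3$ \cite{AD}. They do not bear on
the problem above, since they are not $\CC$-spaces \cite{BTV}, and they have no
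compact quotients. We will see that the answer is negative for $\CC$-spaces,
for naturally reductive spaces and for commutative spaces alike.

\smallskip\noindent
In Section 2 we expand the shape operator in the radius. For a class of
manifolds containing the naturally reductive spaces, the first term that can
distinguish antipodal points has order nine. It is a non-zero multiple of
$\tr (R_v')^3$, where $R'_v$ is the derivative of the Jacobi operator. In
Section 3 we compute this invariant by passing to the canonical connection,
which has skew-symmetric torsion and therefore the same geodesics.

\smallskip\noindent
Section 4 contains the main result. A full flag manifold with a normal metric is
$k$-D'Atri for some $k\geq 3$ only if it is a product of $2$-spheres. The
smallest counterexample is the nearly K\"ahler manifold $\mathrm{U}(3)/T^3$,
and there are compact ones in all dimensions $n\geq 6$. In Section 5 we find a
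commutative counterexample among the nilmanifolds of Lauret.

\smallskip\noindent
In Section 6 we couple a representation of a compact Lie algebra with a
Clifford module over the same space. The resulting nilmanifolds are always
D'Atri spaces, and already in dimension $16$ one of them is not a $\CC$-space.
To our knowledge, its quotients are the first compact manifolds of this kind.
We do not decide whether every $\CC$-space is a D'Atri space, nor whether the
classes $\SC$ and $\TC$ coincide with each other.

\section{The odd part of the shape operator of a geodesic sphere}\noindent
Let $(M^n,g)$ be a Riemannian manifold and $\gamma$ a geodesic with unit
initial vector $v$. We identify the spaces $\dot\gamma(t)^\perp$ with $v^\perp$
by parallel transport. The Jacobi operator $R(\,\cdot\,,\dot\gamma)\dot\gamma$
is then a curve $R(t)$ of symmetric endomorphisms of $v^\perp$. We write
$R_v, R_v',\ldots$, or simply $R,R',\ldots$, for its value and derivatives at
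$t=0$. Extended by zero on $\R v$, they are given by homogeneous polynomials in
$v$, and we use the same notation for vectors of any length. Let $A(s,t)$ be
the solution of
\[
\partial_t^2A+R(t)A=0,\qquad A(s,s)=0,\qquad \partial_tA(s,s)=1,
\]
and set $C(s,t):=(t-s)\,\partial_tA\cdot A^{-1}$ for small $|t-s|$. This is
$|t-s|$ times the shape operator, at the point $\gamma(t)$, of the geodesic
sphere with centre $\gamma(s)$. We abbreviate $C(r):=C(0,r)$ and denote by
$\sigma_k$ the $k$-th elementary symmetric function of the eigenvalues. The
volume density $\theta(r)=\det (A(0,r)/r)$ satisfies
$\tr C(r)=n-1+r\theta'/\theta$.

\begin{dfn}
The following conditions are understood for all geodesics and all small $r$.
The manifold $M^n$ is
\begin{enumerate}
\item a \emph{D'Atri space} if $\theta(r)=\theta(-r)$;
\item a \emph{$k$-D'Atri space}, $1\leq k\leq n-1$, if
$\sigma_k(C(r))=\sigma_k(C(-r))$;
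\item an \emph{$\SC$-space} if $C(0,r)$ and $C(0,-r)$ have the same
eigenvalues;
\item a \emph{$\TC$-space} if $C(r,0)$ and $C(-r,0)$ have the same eigenvalues;
\item a \emph{$\CC$-space} if the eigenvalues of $R(t)$ are constant;
\item a \emph{$\CC_0$-space} if $R(t)=e^{t\Lambda}R_v\,e^{-t\Lambda}$ for some
skew-symmetric endomorphism $\Lambda$ of $v^\perp$.
\end{enumerate}
Eigenvalues are counted with multiplicities. Thus the $\SC$-spaces are the
manifolds that are $k$-D'Atri for all $k$.
\end{dfn}

\noindent
We recall some known properties of the last class (see \cite[Chapter 2]{BTV}).

\begin{lem}\label{C0}
A $\CC_0$-space is a $\CC$-space and a D'Atri space. It is an $\SC$-space if
and only if it is a $\TC$-space.
\end{lem}
\begin{proof}
The eigenvalues of $R(t)$ are obviously constant. By uniqueness,
$A(s+u,t+u)=e^{u\Lambda}A(s,t)e^{-u\Lambda}$. Hence $C(\mp r,0)$ is conjugate
to $C(0,\pm r)$, which gives the last claim. The Wronskian of $A(s,\cdot)$ and
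$A(t,\cdot)$ is constant, so that $A(s,t)^{T}=-A(t,s)$. Therefore
\[
\det A(0,r)=\det(-A(r,0))=\det(-A(0,-r)),
\]
and $\theta$ is even.
\end{proof}

\noindent
The first formula of the next theorem recovers a result of Arias-Marco and
Druetta (see \cite{AD}). It gives no information on $\CC$-spaces, and one has
to go two orders further.

\begin{thm}\label{odd}
Let $3\leq k\leq n-1$ and $\Delta_k(r):=\sigma_k(C(r))-\sigma_k(C(-r))$. On a
D'Atri space we have
\begin{equation}\label{r7}
\Delta_k(r)=-\frac1{18}\binom{n-4}{k-3}\tr(R_v^2R_v')\,r^7+O(r^9),
\end{equation}
and on a $\CC_0$-space we have
\begin{equation}\label{r9}
\Delta_k(r)=\frac1{12960}\binom{n-4}{k-3}\tr(R_v')^3\,r^9+O(r^{11}).
\end{equation}
\end{thm}
\begin{proof}
The endomorphism $Y(r):=C(r)-1$ satisfies the Riccati equation
\begin{equation}\label{riccati}
rY'+Y+Y^2+r^2R(r)=0 .
\end{equation}
Its Taylor coefficients are therefore $Y_0=Y_1=0$ and
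\[
Y_2=-\frac{R}{3},\quad Y_3=-\frac{R'}{4},\quad
Y_4=-\frac{R''}{10}-\frac{R^2}{45},\quad
Y_5=-\frac{R'''}{36}-\frac{RR'+R'R}{72}.
\]
Put $p_j:=\tr Y^j=O(r^{2j})$ and let $p_j^-$ be the odd part of this function.
On a D'Atri space $p_1^-=0$. In particular $\tr R'_v=0$ for all $v$, so
$\tr R(r)$ is constant, and the trace of \eqref{riccati} gives $p_2^-=0$.
Furthermore,
\begin{align*}
p_3^-&=3\tr(Y_2^2Y_3)\,r^7
+\tr\big(3Y_2^2Y_5+6Y_2Y_3Y_4+Y_3^3\big)\,r^9+O(r^{11}),\\
p_4^-&=4\tr(Y_2^3Y_3)\,r^9+O(r^{11}),\qquad
p_j^-=O(r^{11})\quad (j\geq 5).
\end{align*}
Here we used that the trace of a product of three symmetric endomorphisms does
not depend on their order. Now
\[
\sigma_k(1+Y)=\sum_{j=0}^k\binom{n-1-j}{k-j}\sigma_j(Y),
\]
and by Newton's identities $\sigma_j(Y)$, $j\geq1$, equals $(-1)^{j-1}p_j/j$
plus a linear combination of products of at least two of the $p_i$.
Consequently, if $p_3^-=O(r^l)$ and $p_j^-=O(r^{l+2})$ for all $j\geq 4$, then
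\begin{equation}\label{newton}
\Delta_k(r)=\frac23\binom{n-4}{k-3}\,p_3^-+O(r^{l+2}).
\end{equation}
For $l=7$ this is \eqref{r7}.

On a $\CC_0$-space the trace of any product of derivatives of $R(t)$ is
constant. Put $\tau:=\tr(R')^3$. Differentiating $\tr R^3$, $\tr R^4$,
$\tr (RR'R')$ and $\tr(R^2R'')$, we find
\[
\tr (R^2R')=\tr (R^3R')=0,\qquad \tr(RR'R'')=-\frac{\tau}{2},\qquad
\tr(R^2R''')=\tau .
\]
Thus $p_4^-=O(r^{11})$ and
\[
p_3^-=\Big(-\frac1{108}+\frac1{40}-\frac1{64}\Big)\tau\, r^9+O(r^{11})
=\frac{\tau}{8640}\,r^9+O(r^{11}).
\]
Formula \eqref{newton} with $l=9$ yields \eqref{r9}.
\end{proof}

\begin{cor}\label{obstruction}
Let $M^n$ be a $\CC_0$-space, $n\geq 4$, with $\tr(R'_v)^3\neq 0$ for some
vector $v$. Then $M^n$ is not $k$-D'Atri for any $3\leq k\leq n-1$, and it is
neither an $\SC$-space nor a $\TC$-space.
\end{cor}

\noindent
On a $\CC_0$-space, $R'_v=[\Lambda,R_v]$ is a commutator. For $\Lambda$
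skew-symmetric and $P$ symmetric, expanding and transposing gives the identity
\begin{equation}\label{cube}
\tr[\Lambda,P]^3=3\tr(\Lambda^2P^2\Lambda P)-3\tr(\Lambda^2P\Lambda P^2)
=-6\tr(\Lambda^2P\Lambda P^2).
\end{equation}

\section{Connections with parallel skew-symmetric torsion}\noindent
The canonical connection $\nabla^c$ of a naturally reductive space $G/H$ is
metric, its torsion $\mathrm{T}$ is a $3$-form, and all invariant tensors are
$\nabla^c$-parallel (see \cite[Chapter X]{KN}). A metric connection with
skew-symmetric torsion is given by
$\nabla^c_XY=\nabla^g_XY+\frac12\mathrm{T}(X,Y)$ and has the Riemannian
geodesics (see \cite[Corollary 2.1]{AF}). In a $\nabla^c$-parallel frame along
a geodesic, both the Jacobi operator and
\[
\Lambda:=-\tfrac12\,\mathrm{T}(\dot\gamma,\,\cdot\,)
\]
are therefore constant matrices, and the Levi-Civita derivative is
$d/dt+\Lambda$. It follows that $R(t)=e^{t\Lambda}R_ve^{-t\Lambda}$. This is
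the well-known reason why naturally reductive spaces are $\CC_0$-spaces (see
\cite{BV1}, \cite{JW}).

\smallskip\noindent
Suppose now that $G$ is compact and that the metric is normal, i.e., induced by
a biinvariant inner product on $\g=\h\oplus\m$, where $\m=\h^\perp$. For
$v\in\m$ we define endomorphisms of the isotropy algebra by
\[
N_j:=\pr_\h\circ(\ad v)^j:\ \h\longrightarrow\h .
\]
They are symmetric for even $j$ and skew-symmetric for odd $j$, and $N_1=0$.

\begin{prop}\label{normal}
On a normal homogeneous space,
\[
\tr (R_v')^3=\frac34\tr\big((N_4-N_2^2)N_3N_2\big)=\frac34\tr(N_4N_3N_2).
\]
\end{prop}
\begin{proof}
We have $\mathrm{T}(X,Y)=-[X,Y]_\m$ and
$\langle R_vX,X\rangle=|[v,X]_\h|^2+\frac14|[v,X]_\m|^2$ (see
\cite[Chapter X]{KN}). Let $E:\h\to\m$ be the restriction of $\ad v$, so that
$E^T=-\pr_\h\circ\ad v$. Then
\[
\Lambda=\tfrac12\pr_\m\circ\ad v,\qquad R_v=EE^T-\Lambda^2,\qquad
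R_v'=[\Lambda,EE^T].
\]
By \eqref{cube}, $\tr(R'_v)^3=-6\tr(M_2M_1M_0)$ with $M_j:=E^T\Lambda^jE$.
Using $N_1=0$ we obtain
\[
M_0=-N_2,\qquad M_1=-\tfrac12N_3,\qquad M_2=-\tfrac14(N_4-N_2^2).
\]
Finally, $\tr(N_2^3N_3)=0$ because $N_3$ is skew-symmetric.
\end{proof}

\noindent
If $\dim H\leq 1$, then $N_3=0$ and the obstruction vanishes. In this case
there is none of higher order either.

\begin{prop}
A normal homogeneous space $G/H$ with $\dim H\leq 1$ is an $\SC$-space.
\end{prop}
\begin{proof}
Here $EE^T=\langle w,\cdot\,\rangle w$ for some $w\in v^\perp$. Let $V_+$ and
$V_-$ be spanned by the vectors $\Lambda^jw$ with $j$ even and odd,
respectively. These spaces are orthogonal, since $\Lambda$ is skew-symmetric.
Define an orthogonal involution $\iota$ of $v^\perp$ by $\iota=\pm1$ on
$V_\pm$. On the orthogonal complement, which is $\Lambda$-invariant, use the
normal form of $\Lambda$ to choose $\iota$ anticommuting with $\Lambda$. Then
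$\iota\Lambda\iota=-\Lambda$ and $\iota R_v\iota=R_v$. Hence
$\iota R(t)\iota=R(-t)$ and $\iota C(r)\iota=C(-r)$.
\end{proof}

\section{Geodesic spheres in flag manifolds}\noindent
A $2$-dimensional torus as isotropy group is already enough for a
counterexample.

\begin{thm}\label{flag}
Let $G$ be a compact connected Lie group and $H$ a maximal torus. Equip
$M^n=G/H$, $n\geq 4$, with a normal metric. Then the following conditions are
equivalent:
\begin{enumerate}
\item $M^n$ is an $\SC$-space;
\item $M^n$ is a $\TC$-space;
\item $M^n$ is $k$-D'Atri for at least one $k$ with $3\leq k\leq n-1$;
\item $M^n$ is a product of round $2$-spheres.
\end{enumerate}
\end{thm}
\begin{proof}
A symmetric space satisfies (1), (2) and (3). Suppose that (4) fails. By
Corollary \ref{obstruction}, it suffices to find a vector with
$\tr(R'_v)^3\neq0$.

We extend the inner product complex bilinearly and regard roots as vectors in
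$\h$, so that $\ad h$ acts on the root space $\g_\mu$ by
$i\langle\mu,h\rangle$. Since $\g$ has a simple factor of rank at least two,
there are simple roots $\alpha,\beta$ with $\langle\alpha,\beta\rangle<0$. Then
$\alpha+\beta$ is a root and $\delta:=\alpha-\beta$ is not. Choose non-zero
elements $v_\alpha\in\g_\alpha$ and $v_\beta\in\g_\beta$. Their bracket
$w:=[v_\alpha,v_\beta]$ is non-zero, and the numbers
\[
a:=2\langle v_\alpha,\bar v_\alpha\rangle,\qquad
b:=2\langle v_\beta,\bar v_\beta\rangle,\qquad
c:=2\langle w,\bar w\rangle
\]
are positive. For real $\varepsilon$ put $v_{\alpha+\beta}:=\varepsilon w$ and
$v_{-\mu}:=\bar v_\mu$, and let $v\in\m$ be the sum of the six vectors $v_\mu$.
From $[v,h]=-i\sum\langle\mu,h\rangle v_\mu$ we get
\[
\langle N_3h,h'\rangle=-\big\langle[v,[v,h]],[v,h']\big\rangle
=\sum_{\lambda+\mu+\nu=0}\langle\mu,h\rangle\langle\nu,h'\rangle
\big\langle[v_\lambda,v_\mu],v_\nu\big\rangle .
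\]
The triples in this sum are the permutations of
$\pm(\alpha,\beta,-\alpha-\beta)$, and the last factor is $\varepsilon c/2$
times the sign of the permutation. Hence $N_3=3\varepsilon c\,K$, where
\[
\langle Kh,h'\rangle:=\langle\alpha,h\rangle\langle\beta,h'\rangle
-\langle\beta,h\rangle\langle\alpha,h'\rangle .
\]
The other two factors in Proposition \ref{normal} are needed at
$\varepsilon=0$ only. There
\[
N_2h=-a\langle\alpha,h\rangle\alpha-b\langle\beta,h\rangle\beta,\qquad
[v,[v,h]]_\m=i\langle\delta,h\rangle(w-\bar w),
\]
the second equation because $\delta$ is not a root. Since
$\langle (N_4-N_2^2)h,h\rangle=|[v,[v,h]]_\m|^2$, we conclude that
$(N_4-N_2^2)h=c\langle\delta,h\rangle\delta$. Let
$\Gamma:=|\alpha|^2|\beta|^2-\langle\alpha,\beta\rangle^2>0$. Then
$\langle K\alpha,\delta\rangle=\langle K\beta,\delta\rangle=-\Gamma$, and
\[
\tr(R_v')^3=\frac94\,\varepsilon c^2\langle KN_2\delta,\delta\rangle
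+O(\varepsilon^2)
=\frac94\,\varepsilon c^2\,\Gamma\big(a\langle\alpha,\delta\rangle
+b\langle\beta,\delta\rangle\big)+O(\varepsilon^2).
\]
We have $\langle\alpha,\delta\rangle>0$. So the right-hand side is non-zero if
we first choose $a/b$ large and then $\varepsilon\neq0$ small.
\end{proof}

\begin{exa}
For $F^6=\mathrm{U}(3)/T^3$ the invariant has a closed form. The normal metric,
induced by $-\tr XY$, is Einstein and nearly K\"ahler. Write $v=iZ$ with a
hermitian matrix $Z$ whose diagonal is zero, and put
\[
x_1:=|Z_{23}|^2,\quad x_2:=|Z_{31}|^2,\quad x_3:=|Z_{12}|^2,\quad
y:=\im(Z_{12}Z_{23}Z_{31}).
\]
In the standard basis of $\h=\R^3$, the matrices $N_j$ have vanishing row sums.
The Cayley--Hamilton theorem gives $(Z^3)_{12}=(x_1+x_2+x_3)Z_{12}$, and one
finds
\[
(N_2)_{12}=2x_3,\qquad (N_3)_{12}=6y,\qquad
(N_4)_{12}=6x_1x_2-8(x_1+x_2+x_3)x_3,
\]
together with the cyclic permutations of these formulas. Proposition
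\ref{normal} now yields
\[
\tr(R_v')^3=162\,y\,(x_1-x_2)(x_2-x_3)(x_3-x_1).
\]
\end{exa}

\noindent
On a Riemannian product, $\tr(R'_v)^3$ keeps its value for vectors tangent to
one factor. The spaces $F^6$ and $F^6\times S^{n-6}$, $n\geq7$, thus prove the
following result.

\begin{cor}
In every dimension $n\geq6$ there is a compact naturally reductive space that
is not $k$-D'Atri for any $3\leq k\leq n-1$. It is a $\CC$-space and a D'Atri
space, but neither an $\SC$-space nor a $\TC$-space.
\end{cor}

\section{A commutative nilmanifold of dimension seven}\noindent
Let $\vv$ and $\z$ be euclidean vector spaces. A linear map
$J:\z\to\mathfrak{so}(\vv)$ defines on $\vv\oplus\z$ a two-step nilpotent Lie
bracket with $\z$ central, $[\vv,\vv]\subset\z$ and
$\langle[X,Y],Z\rangle=\langle J(Z)X,Y\rangle$. We denote by $N$ the simply
connected group with its left-invariant metric, and we work in the
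left-invariant frame. For $v=X+Z$ write $J:=J(Z)$ and define
$\mathsf{A},\mathsf{B}:\z\to\vv$ by
\[
\mathsf{A}W:=J(W)X,\qquad \mathsf{B}W:=\tfrac12J(W)JX-\tfrac14JJ(W)X .
\]
The standard formulas for the connection and the curvature (see
\cite[Section 2]{Eb}) take the block form
\begin{equation}\label{nil}
\nabla^g_v=\frac12\begin{pmatrix}-J&-\mathsf{A}\\
\mathsf{A}^T&0\end{pmatrix},\qquad
R_v=\begin{pmatrix}-\frac34\mathsf{A}\mathsf{A}^T-\frac14J^2&\mathsf{B}\\[2pt]
\mathsf{B}^T&\frac14\mathsf{A}^T\mathsf{A}\end{pmatrix}.
\end{equation}
The geodesic with initial vector $v$ has velocity $e^{tJ}X+Z$.

\smallskip\noindent
A homogeneous Riemannian manifold is \emph{commutative} if the differential
operators invariant under the identity component of its isometry group commute.
Lauret found commutative spaces that are not weakly symmetric by changing the
metric on the centre of quaternionic Heisenberg groups (see \cite{La}). In the
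smallest case, $\vv=\HH$, $\z=\im\HH$ and $J(Z)X=(\sigma Z)\cdot X$, where
$\sigma$ is a positive definite symmetric endomorphism of $\im\HH$. We denote
this space by $N_\sigma$.

\begin{thm}
If $\sigma$ has three distinct eigenvalues, then the commutative space
$N_\sigma$ is not $k$-D'Atri for any $3\leq k\leq 6$. It is neither an
$\SC$-space nor a $\TC$-space.
\end{thm}
\begin{proof}
Right multiplication on $\vv$ by unit quaternions acts by isometric
automorphisms that fix $\z$. The invariant polynomials are generated by $|X|^2$
and the coordinates of $Z$. So the differential operators invariant under
$N_\sigma\rtimes\mathrm{Sp}(1)$ are generated by the sub-Laplacian and the
centre, and they commute. Moreover, $e^{tJ}X=e^{tD}X$ for the right
multiplication $D$ by a suitable imaginary quaternion. In the frame rotated by
$e^{tD}$, the Jacobi operator is constant and the covariant derivative is
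$d/dt+\Lambda$ with $\Lambda=D+\nabla^g_v$. Hence $N_\sigma$ is a
$\CC_0$-space.

We write $e$ for the quaternion $1$ and $a\otimes b$ for the map
$\langle b,\cdot\,\rangle a$. Take $X=e$ and $Z=\sigma^{-1}u$ with $|u|=1$, so
that $DY=Yu$. On $\im\HH$ we consider
\[
I:=u\times(\,\cdot\,),\qquad \Pi:=-I^2=1-u\otimes u,\qquad Q:=\sigma^2,
\qquad q:=Qu,
\]
and we extend the three operators by zero on $\R e$. Then
\[
\mathsf{A}=\sigma,\qquad
\mathsf{B}=-\big(\tfrac34I+\tfrac14\,e\otimes u\big)\sigma,\qquad
D-\tfrac12J=-\tfrac32I+\tfrac12(u\otimes e-e\otimes u).
\]
Inserting this into \eqref{nil}, we obtain
\[
R'_v=[\Lambda,R_v]=\begin{pmatrix}F&E\\E^T&0\end{pmatrix},\qquad
F=\tfrac32F_0+\tfrac12(e\otimes q+q\otimes e),\qquad
E=-\big(\Pi+\tfrac12Q\big)\sigma,
\]
where $F_0:=[I,Q]$. Let $d:=\langle Iq,Qq\rangle=\det(u,Qu,Q^2u)$. We have
$\langle F_0q,q\rangle=-2d$, and \eqref{cube} gives
$\tr F_0^3=-6\langle u,QIQ^2u\rangle=6d$. Therefore
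\[
\tr F^3=\tfrac{27}{8}\tr F_0^3+\tfrac98\langle F_0q,q\rangle=18\,d .
\]
Next, $EE^T=\Pi Q\Pi+\frac12(\Pi Q^2+Q^2\Pi)+\frac14Q^3$. The operator $F_0$ is
orthogonal to the powers of $Q$, and also to $\Pi Q\Pi$ because
$\Pi F_0\Pi=[I,\Pi Q\Pi]$. With $F_0u=Iq$ this leaves
\[
\tr(FEE^T)=-\tfrac32\langle F_0u,Q^2u\rangle=-\tfrac32\,d .
\]
Altogether,
\[
\tr(R'_v)^3=\tr F^3+3\tr(FEE^T)=\frac{27}{2}\det(u,Qu,Q^2u).
\]
By Vandermonde's formula, this is non-zero whenever $u$ has three non-zero
components in an eigenbasis of $\sigma$. Corollary \ref{obstruction} applies.
\end{proof}

\section{Compact D'Atri spaces that are not $\CC$-spaces}\noindent
Two families of D'Atri nilmanifolds are classical. If $\z$ is a Lie algebra
with invariant inner product and $J$ is a representation, then $N$ is naturally
reductive (see \cite{Go}). If $J$ is a Clifford multiplication, then $N$ is one
of Kaplan's generalized Heisenberg groups (see \cite{Ka}). We show that the two
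constructions can be superposed.

\begin{thm}\label{mixed}
Let $\z$ be a Lie algebra with an invariant inner product,
$\pi:\z\to\mathfrak{so}(\vv_1)$ a representation, and
$c:\z\to\mathfrak{so}(\vv_2)$ a linear map with $c(Z)^2=-|Z|^2$. Then the
nilmanifold $N$ defined by $J=\pi\oplus c$ is a D'Atri space.
\end{thm}
\begin{proof}
We first compute the volume density for an arbitrary map $J$. In exponential
coordinates $(x,z)$ of the group, the Riemannian measure is the Lebesgue
measure. The geodesic from the origin with initial vector $X+Z$ satisfies
\[
\dot x=e^{tJ}X,\qquad \dot z=Z+\tfrac12[x,\dot x].
\]
Its end point at $t=1$ has $x=\ell(J)X$, where
$\ell(\lambda)=(e^\lambda-1)/\lambda$. For small $Z$, the curve $x(t)$ is the
unique critical point, with given end points $0$ and $x$, of
\[
\frac12\int_0^1\big(|\dot x|^2-\langle J(Z)x,\dot x\rangle\big)\,dt .
\]
An integration by parts gives the critical value
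\[
\phi(x,Z)=\tfrac12\langle x,\dot x(1)\rangle
=\tfrac12\big\langle x,f(J(Z))\,x\big\rangle,\qquad
f(\lambda)=\tfrac\lambda2\coth\tfrac\lambda2 .
\]
Differentiating a critical value with respect to a parameter amounts to
differentiating the integrand. Hence the end point has
$z=Z-\operatorname{grad}_Z\phi(x,Z)$. The Riemannian exponential map is the
composition $(X,Z)\mapsto(x,Z)\mapsto(x,z)$, and its Jacobian is
\[
\theta(X,Z)=\det\ell(J)\cdot
\det\big(1-\operatorname{Hess}_Z\phi(x,Z)\big).
\]
We have $\ell(-J)=e^{-J}\ell(J)$, and $\phi$ is even in each argument.
Consequently, $\theta(-X,-Z)$ is given by the same expression with $x$ replaced
by $e^{-J}x$.

For $J=\pi\oplus c$,
\[
\phi(x,W)=\tfrac12\big\langle x_1,f(\pi(W))\,x_1\big\rangle
+\tfrac14\,|x_2|^2\,|W|\cot\tfrac{|W|}2 .
\]
Fix $Z$. The map $k:=e^{-\ad Z}$ is an isometry of $\z$ that fixes $Z$, and
$\pi(kW)=e^{-\pi(Z)}\pi(W)e^{\pi(Z)}$. Thus $\phi(e^{-J}x,kW)=\phi(x,W)$ for
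all small $W$. It follows that the Hessians at $(e^{-J}x,Z)$ and at $(x,Z)$ are
conjugate under $k$, and $\theta(-X,-Z)=\theta(X,Z)$.
\end{proof}

\noindent
The volume density depends on the component $X_2\in\vv_2$ only through its
length. The Jacobi operator also depends on the $3$-form
$\langle c(W_1)c(W_2)c(W_3)X_2,X_2\rangle$, and this form need not be invariant
under $e^{t\ad Z}$.

\begin{thm}\label{notC}
In every dimension $n\geq16$ there is a compact D'Atri nilmanifold on which
$\tr R_v^3$ is not constant along geodesics. It is not a $\CC$-space, and it is
not $k$-D'Atri for any $3\leq k\leq n-1$.
\end{thm}
\begin{proof}
Consider a space as in Theorem \ref{mixed} and a geodesic with $|Z|=1$. By
\eqref{nil},
\begin{equation}\label{R3}
\tr R_v^3=\Phi-\tfrac94\,\|\mathsf{A}^T\mathsf{B}\|^2 ,
\end{equation}
where the norm is that of the inner product $\tr(P^TP')$. The term $\Phi$ is a
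linear combination of $\tr J^6$ and of traces of products of the endomorphisms
$\mathsf{A}^TJ^{2l}\mathsf{A}$ and $\mathsf{B}^TJ^{2l}\mathsf{B}$ of $\z$. Each
of these endomorphisms, and also $\mathsf{A}^T\mathsf{B}$, is the sum of a
contribution from $\vv_1$ and a contribution from $\vv_2$. We follow them along
the geodesic.

Let $k_t:=e^{t\ad Z}$. Then
$\mathsf{A}_1(t)=e^{t\pi(Z)}\mathsf{A}_1k_t^{-1}$, and likewise for
$\mathsf{B}_1$. So all contributions from $\vv_1$ are conjugated by $k_t$. On
$\vv_2$ we have $J^2=-1$ and
\[
\mathsf{A}_2W=c(W)X_2,\qquad \mathsf{B}_2Z=-\tfrac14X_2,\qquad
\mathsf{B}_2W=\tfrac34\,c(W)c(Z)X_2\quad\text{for }W\perp Z .
\]
Hence $\mathsf{A}_2^T\mathsf{A}_2$ and $\mathsf{B}_2^T\mathsf{B}_2$ act on
$\R Z$ and on $Z^\perp$ by fixed multiples of $|X_2|^2$. They are constant and
commute with $k_t$. Therefore $\Phi$ is constant. The endomorphism
$K:=\mathsf{A}_2^T\mathsf{B}_2$ is skew-symmetric, annihilates $Z$, and
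satisfies
\[
\langle KW,W'\rangle=-\tfrac34\big\langle c(W')c(W)c(Z)X_2,X_2\big\rangle
\quad\text{for }W,W'\perp Z .
\]
It is constant as well, since $c(Z)$ commutes with $c(W')c(W)c(Z)$. With
$L:=\mathsf{A}_1^T\mathsf{B}_1$ at $t=0$, equation \eqref{R3} now gives
\begin{equation}\label{dR3}
\frac{d}{dt}\Big|_{t=0}\tr R(t)^3
=-\frac94\,\frac{d}{dt}\Big|_{t=0}\|k_tLk_t^{-1}+K\|^2
=-\frac92\,\big\langle[\ad Z,L],K\big\rangle .
\end{equation}

We specialize to $\z=\R e_0\oplus\im\HH\cong\mathfrak{u}(2)$, with orthonormal
basis $e_0,\qi,\qj,\qk$ and $e_0$ central. Let $\vv_1=\HH$ with
\[
\pi(e_0)X=X\qi,\qquad \pi(a)X=aX\quad (a\in\im\HH),
\]
and let $c$ act on $\vv_2=\R^8$ through left multiplication by four of the
standard imaginary octonion units. Take $Z=\qj$ and $X_1=1$. Then
$\mathsf{A}_1e_0=\qi$, $\mathsf{A}_1a=a$ and
\[
\mathsf{B}_1e_0=-\tfrac14\qk,\qquad \mathsf{B}_1\qi=\tfrac34\qk,\qquad
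\mathsf{B}_1\qj=-\tfrac14,\qquad \mathsf{B}_1\qk=-\tfrac34\qi .
\]
In the notation $a\wedge b:=a\otimes b-b\otimes a$, the skew-symmetric part of
$L$ is $-\frac14\,e_0\wedge\qk-\frac34\,\qi\wedge\qk$. Its commutator with
$\ad\qj$ equals $-\frac12\,e_0\wedge\qi$. So the derivative \eqref{dR3} is
\[
\frac92\,\langle K\qi,e_0\rangle
=-\frac{27}{8}\big\langle c(e_0)c(\qi)c(\qj)X_2,X_2\big\rangle .
\]
The operator $c(e_0)c(\qi)c(\qj)$ is a symmetric involution, and the derivative
is non-zero if $X_2$ is one of its eigenvectors.

The group $N$ has dimension $16$ and integral structure constants. By Mal'cev's
criterion it contains a cocompact lattice. The quotient and its products with
flat tori are compact D'Atri spaces with $\tr(R_v^2R'_v)\neq0$ for some $v$.
The last assertion follows from \eqref{r7}.
\end{proof}

\begin{rem}
The exponent three in Theorem \ref{notC} is the least possible. Indeed, the
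equations $p_1^-=p_2^-=0$ in the proof of Theorem \ref{odd} show that
$\tr R_v$ and $\tr R_v^2$ are constant along the geodesics of any D'Atri space.
They also show that every D'Atri space is $2$-D'Atri, so the range $k\geq3$ in
our results cannot be enlarged.
\end{rem}

\end{document}
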